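# A short proof of the Hölder and Schauder estimates for the fractional Bessel operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Castro and Stinga proved Hölder and Schauder estimates for fractional powers of the Bessel operator, using Carleson measures and Hardy space duality. We obtain both estimates from one elementary lemma on the heat flow and one splitting of a time integral. The argument also extends the Hölder estimate to the optimal range of the Bessel parameter and removes its integrability hypothesis.

## 1. The result

Fix $\lambda>0$, put $\mu=\min\{\lambda,1\}$, and consider

$$\Delta_\lambda=-\frac{d^2}{dx^2}+\frac{\lambda(\lambda-1)}{x^2}\qquad\text{on }(0,\infty).$$

For $0<\alpha\le1$, let $C^\alpha_+$ be the space of functions on $(0,\infty)$ with

$$\|f\|_{C^\alpha_+}=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}+\sup_{x>0}\frac{|f(x)|}{x^\alpha}<\infty .$$

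The heat semigroup of $\Delta_\lambda$ is $W_tf(x)=\int_0^\infty W_t(x,y)f(y)\,dy$, where

$$W_t(x,y)=\frac{\sqrt{xy}}{2t}\,I_{\lambda-1/2}\Big(\frac{xy}{2t}\Big)e^{-(x^2+y^2)/(4t)}$$

and $I_\nu$ is the modified Bessel function. For $0<\sigma<1$, the fractional powers are given by the usual formulas

$$\Delta_\lambda^{-\sigma}f=\frac1{\Gamma(\sigma)}\int_0^\infty W_tf\,\frac{dt}{t^{1-\sigma}},\qquad
\Delta_\lambda^{\sigma}f=\frac1{\Gamma(-\sigma)}\int_0^\infty (W_tf-f)\,\frac{dt}{t^{1+\sigma}}. \tag{1}$$

Section 4 checks that these agree with the Poisson and distributional definitions used in [1].

### Previous work

The main theorem of Betancor, Castro and Stinga is the following. Here $u\in L_\sigma$ means $\int_0^\infty|u(x)|(1+x)^{-1-2\sigma}dx<\infty$.

**Theorem A** ([1]). *Let $\lambda>0$, $0<\sigma<1$ and $0<\alpha<1$.*

*(a) If $\alpha+2\sigma<\mu$ and $f\in C^\alpha_+$, then $\|\Delta_\lambda^{-\sigma}f\|_{C_+^{\alpha+2\sigma}}\le C\|f\|_{C^\alpha_+}$.*

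*(b) If $0<\alpha-2\sigma<1$, $\lambda\ge1$ and $u\in C^\alpha_+\cap L_\sigma$, then $\|\Delta_\lambda^{\sigma}u\|_{C_+^{\alpha-2\sigma}}\le C\|u\|_{C^\alpha_+}$.*

The proof in [1] is the only one I know of. It first characterizes $C^\alpha_+$ by time derivatives of the Poisson semigroup. The hard direction of that characterization uses Carleson measures, an atomic Hardy space and its dual, area function estimates, a tent space inequality and a reproducing formula. Bui [2] has since developed the Hardy and Campanato theory of Bessel operators further.

For other operators there are more elementary characterizations, by time derivatives of the heat semigroup. See Stinga [9] for the Laplacian, De León-Contreras and Torrea [3] for reverse Hölder potentials, and Hejna-Łyżwa [5] for nonnegative locally integrable potentials on the line. These results do not cover the Bessel potential, which is not integrable at $0$ when $\lambda\neq1$ and is negative when $\lambda<1$. Another route, mentioned but not followed in [1], is to estimate the singular kernels of the positive and negative powers separately, as is done in other settings in [4, 7].

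### What is new

We give a direct proof of the following statement, treating both signs of the power at once.

**Theorem 1.** *Let $\lambda>0$, $0<\alpha\le1$ and $s\in\mathbb R\setminus\{0\}$, and suppose that $\beta=\alpha+2s$ satisfies $0<\beta<\mu$. For every $f\in C^\alpha_+$, the integral in (1) defining $\Delta_\lambda^{-s}f$ converges absolutely at every point, and*

$$\|\Delta_\lambda^{-s}f\|_{C^\beta_+}\le C(\lambda,\alpha,s)\,\|f\|_{C^\alpha_+}.$$

Taking $s=\sigma$ gives Theorem A(a). Taking $s=-\sigma$ gives Theorem A(b), without the hypothesis $u\in L_\sigma$ and with $\lambda\ge1$ weakened to $\lambda>\alpha-2\sigma$. Section 5 shows that this last condition is optimal.

The whole proof is in Sections 2 and 3. It uses calculus and three textbook facts about $I_\nu$, and no result from [1]. It needs no characterization of $C^\alpha_+$, no time derivatives, no estimates for singular kernels, and no separate study of $W_t1$.

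Two familiar ideas enter. Comparing the Bessel heat kernel with the Gaussian is standard and is also done in [1]. Cutting at the time $t=|x-y|^2$ is a classical interpolation device; compare [8, Chapter V] and [6]. The simplification is that scaling reduces all the required estimates to $t=1$, where the kernel is a Gaussian times a function of $xy$.

**Convention.** Functions on $(0,\infty)$, including $W_tf$, are extended by zero to $(-\infty,0]$. We write $[f]_\alpha$ for the ordinary $\alpha$-Hölder seminorm of the extension on $\mathbb R$. It can be computed using only points $x,y\ge0$, and it equals the larger of the two terms in $\|f\|_{C^\alpha_+}$. Hence

$$[f]_\alpha\le\|f\|_{C^\alpha_+}\le2[f]_\alpha .$$

## 2. A lemma on the heat flow

For $\nu>-1/2$, the function $I_\nu$ is positive on $(0,\infty)$ and satisfies [12, 10.30.1, 10.40.1, 10.29.2]

$$I_\nu(z)\sim \frac{(z/2)^\nu}{\Gamma(\nu+1)}\ \ (z\to0),\qquad
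I_\nu(z)=\frac{e^z}{\sqrt{2\pi z}}\big(1+O(z^{-1})\big)\ \ (z\to\infty),\qquad
I_\nu'=I_{\nu+1}+\frac\nu zI_\nu .$$

Write the kernel at time one as

$$W_1(x,y)=g(x-y)\,m_\lambda(xy),\qquad g(x)=\frac{e^{-x^2/4}}{\sqrt{4\pi}},\qquad m_\lambda(z)=\sqrt{\pi z}\,e^{-z/2}I_{\lambda-1/2}(z/2).$$

The three facts say that $m_\lambda(z)\sim c_\lambda z^\lambda$ at $0$, that $m_\lambda(z)=1+O(1/z)$ at infinity, and that

$$zm_\lambda'=\lambda m_\lambda+\tfrac z2\,(m_{\lambda+1}-m_\lambda).$$

Therefore $m=m_\lambda$ satisfies, for all $z>0$,

$$m(z)+z|m'(z)|\le C\min\{1,z^\mu\},\qquad |m(z)-1|\le C\min\{1,z^{-1}\}. \tag{2}$$

**Lemma 2.** *There is a constant $A=A(\lambda)$ with the following property. If $0<\alpha\le1$ and $[f]_\alpha\le1$, then for all $t>0$ and $x,y\ge0$,*

$$|W_tf(x)-f(x)|\le A\,t^{\alpha/2}, \tag{3}$$

$$|W_tf(x)-W_tf(y)|\le A\,|x-y|^\mu\,t^{(\alpha-\mu)/2}\qquad\text{if }|x-y|\le\sqrt t. \tag{4}$$

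*Proof.* The dilate $f_r(x)=r^{-\alpha}f(rx)$ has the same seminorm as $f$, and $W_{r^2}f(rx)=r^\alpha W_1f_r(x)$. So we may assume $t=1$.

Let $v=W_1f$. For $x>0$ and $y\in\mathbb R$ put $F(x,y)=m(xy)f(y)$, which is zero for $y\le0$. Then $v(x)=\int_{\mathbb R}g(x-y)F(x,y)\,dy$. By (2) and the decay of $g$, we may differentiate under the integral sign. Since $\int g=1$ and $\int g'=0$,

$$\begin{aligned}
v(x)-f(x)&=\int_{\mathbb R}g(x-y)\big(F(x,y)-f(x)\big)\,dy,\\
v'(x)&=\int_{\mathbb R}g'(x-y)\big(F(x,y)-f(x)\big)\,dy+\int_{\mathbb R}g(x-y)\,\partial_xF(x,y)\,dy .
\end{aligned} \tag{5}$$

Put $d=1+|x-y|$, so that $y\le d$ if $x\le1$, and $y\le xd$ if $x\ge1$. For $y>0$, the bounds (2) and $|f(y)|\le y^\alpha$ give

$$\begin{aligned}
|F(x,y)-f(y)|&\le Cy^\alpha\min\{1,(xy)^{-\alpha}\}=C\min\{y,1/x\}^\alpha\le Cd,\\
|\partial_xF(x,y)|&\le Cx^{-1}y^\alpha\min\{1,(xy)^\mu\}\le C(1+x^{\mu-1})\,d^2 .
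\end{aligned}$$

Both left-hand sides vanish for $y\le0$. Also $|f(y)-f(x)|\le d$, so $|F(x,y)-f(x)|\le Cd$ for every real $y$. All moments of $g$ and $|g'|$ are finite, so (5) yields

$$|v(x)-f(x)|\le C,\qquad |v'(x)|\le C(1+x^{\mu-1})\qquad(x>0).$$

The first bound is (3), which is trivial at $x=0$. Since $m$ is bounded and $m(0+)=0$, dominated convergence gives $v(0+)=0=v(0)$. As $1+x^{\mu-1}$ is nonincreasing, the second bound gives, for $x\ge0$ and $0<h\le1$,

$$|v(x+h)-v(x)|\le C\int_0^h(1+r^{\mu-1})\,dr\le Ch^\mu .$$

This is (4). ∎

## 3. Proof of Theorem 1

Assume $[f]_\alpha\le1$, and fix $x>0$. By (3), and by (4) with $y=0$,

$$|W_tf(x)-f(x)|\,t^{s-1}\le At^{\beta/2-1}\quad(t>0),\qquad
|W_tf(x)|\,t^{s-1}\le Ax^\mu t^{(\beta-\mu)/2-1}\quad(t\ge x^2).$$

Since $0<\beta<\mu$, the first bound is integrable at $0$ and the second at infinity. The remaining term $f(x)t^{s-1}$ is integrable at $0$ if $s>0$, and at infinity if $s<0$. So the integral defining $\Delta_\lambda^{-s}f(x)$ converges absolutely.

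Cut that integral at $t=h^2$, where $h>0$ is arbitrary. For either sign of $s$, we obtain the same identity on $[0,\infty)$:

$$\Gamma(s)\,\Delta_\lambda^{-s}f=\int_0^{h^2}(W_tf-f)\,t^{s-1}dt+\frac{h^{2s}}{s}\,f+\int_{h^2}^\infty W_tf\;t^{s-1}dt. \tag{6}$$

Given distinct $x,y\ge0$, take $h=|x-y|$ and subtract the values of (6) at $x$ and $y$. Apply (3) to the first term, $[f]_\alpha\le1$ to the second, and (4) to the third:

$$\begin{aligned}
|\Gamma(s)|\,\big|\Delta_\lambda^{-s}f(x)-\Delta_\lambda^{-s}f(y)\big|
&\le2A\int_0^{h^2}t^{\beta/2-1}dt+\frac{h^\beta}{|s|}+Ah^\mu\int_{h^2}^\infty t^{(\beta-\mu)/2-1}dt\\
&=\Big(\frac{4A}\beta+\frac1{|s|}+\frac{2A}{\mu-\beta}\Big)|x-y|^\beta .
\end{aligned}$$

Since $y=0$ is allowed, this bounds both terms of $\|\Delta_\lambda^{-s}f\|_{C^\beta_+}$. ∎

## 4. Agreement with the definitions in [1]

In [1], negative powers of Hölder functions are defined through the Poisson semigroup, and positive powers by transposing a Hankel multiplier. We check that, under the hypotheses of Theorem 1, these are the operators (1). Those hypotheses force $\sigma=|s|<1/2$.

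### The Poisson formulas

The Poisson semigroup is

$$P_rf=\int_0^\infty\eta_r(t)\,W_tf\,dt,\qquad \eta_r(t)=\frac{r\,e^{-r^2/(4t)}}{2\sqrt\pi\,t^{3/2}},\qquad\int_0^\infty\eta_r(t)\,dt=1 .$$

It is well defined on $C^\alpha_+$ when $\alpha<1+\mu$, by Lemma 2, and so for every $\alpha\le 1$. The duplication formula for $\Gamma$ gives

$$\frac1{\Gamma(2s)}\int_0^\infty\eta_r(t)\,r^{2s-1}dr=\frac{4^s\,\Gamma(s+\frac12)}{2\sqrt\pi\,\Gamma(2s)}\,t^{s-1}=\frac{t^{s-1}}{\Gamma(s)} .$$

The integrals (1) converge absolutely, so Fubini's theorem turns them into

$$\Delta_\lambda^{-\sigma}f=\frac1{\Gamma(2\sigma)}\int_0^\infty P_rf\,\frac{dr}{r^{1-2\sigma}},\qquad
\Delta_\lambda^{\sigma}f=\frac1{\Gamma(-2\sigma)}\int_0^\infty(P_rf-f)\,\frac{dr}{r^{1+2\sigma}} .$$

These are the formulas used in [1].

### The distributional definition

The Hankel transform is $H\varphi(x)=\int_0^\infty\sqrt{x\xi}\,J_{\lambda-1/2}(x\xi)\varphi(\xi)\,d\xi$. Let $\mathcal S_\lambda$ consist of the smooth functions $\varphi$ on $(0,\infty)$ for which $(1+x)^n(x^{-1}\frac d{dx})^k(x^{-\lambda}\varphi)$ is bounded for all integers $n,k\ge0$. We use three classical facts:

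- The kernel of $H$ is bounded [10].
- $H$ maps $\mathcal S_\lambda$ onto itself and is its own inverse [11].
- $W_t\varphi=H(e^{-t\xi^2}H\varphi)$ for $\varphi\in\mathcal S_\lambda$, by Weber's integral [10, §13.31(1)].

Let $[u]_\alpha\le1$ and $0<\alpha-2\sigma<\mu$, and let $\Delta_\lambda^\sigma u$ be the function given by (1). We must show that

$$\int_0^\infty u\;H(\xi^{2\sigma}H\varphi)\,dx=\int_0^\infty(\Delta_\lambda^\sigma u)\,\varphi\,dx\qquad(\varphi\in\mathcal S_\lambda). \tag{7}$$

Put $\psi_t=W_t\varphi-\varphi=H\big((e^{-t\xi^2}-1)H\varphi\big)$. Then $|\psi_t|\le Ct$. Fubini's theorem and the identity $\Gamma(-\sigma)\xi^{2\sigma}=\int_0^\infty(e^{-t\xi^2}-1)t^{-1-\sigma}dt$ give

$$H(\xi^{2\sigma}H\varphi)=\frac1{\Gamma(-\sigma)}\int_0^\infty\psi_t\,\frac{dt}{t^{1+\sigma}} .$$

By symmetry of the heat kernel,

$$\int_0^\infty u\,\psi_t\,dx=\int_0^\infty(W_tu-u)\,\varphi\,dx. \tag{8}$$

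Integrating (8) against $t^{-1-\sigma}dt/\Gamma(-\sigma)$ gives (7), provided both double integrals converge absolutely. We verify this in two ranges of $t$.

*For $t\ge1$*, put $\gamma=\max\{0,(\alpha-\mu)/2\}$, so that $\gamma<\sigma$. Apply Lemma 2 to $|u|$, using (3) if $x\ge\sqrt t$ and (4) with $y=0$ otherwise. This gives $W_t|u|(x)\le C(1+x)t^\gamma$. By positivity and symmetry of the kernel, both integrands in (8) have $L^1$ norm at most

$$\int_0^\infty\big(W_t|u|+|u|\big)\,|\varphi|\,dx\le Ct^\gamma .$$

*For $t\le1$*, the right-hand integrand in (8) has $L^1$ norm $O(t^{\alpha/2})$, by (3). For the left-hand one, note that

$$W_t(x,y)\le Ct^{-1/2}e^{-(x-y)^2/(4t)},\qquad |\varphi(y)|\le C(1+x)^{-6}(1+|x-y|)^6,$$

because $m$ is bounded and $\varphi$ decays rapidly. Hence $|\psi_t(x)|\le C(1+x)^{-6}$. Taking the geometric mean with $|\psi_t|\le Ct$ gives $|\psi_t(x)|\le Ct^{1/2}(1+x)^{-3}$, so $\|u\psi_t\|_{L^1}=O(t^{1/2})$.

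Since $\gamma<\sigma<\alpha/2\le1/2$, both double integrals converge absolutely. This proves (7).

## 5. The condition $\beta<\lambda$ is necessary

Let $f(x)=x^\alpha$. Since $m(z)\ge cz^\lambda$ on $(0,2]$, integration over $1\le y\le2$ shows that $W_1f(x)\ge cx^\lambda$ for $0<x\le1$. By scaling,

$$W_tf(1)=t^{\alpha/2}\,W_1f(t^{-1/2})\ge c\,t^{(\alpha-\lambda)/2}\qquad(t\ge1).$$

So the integral defining $\Delta_\lambda^{-s}f(1)$ diverges whenever $\alpha+2s\ge\lambda$.

For positive powers, assuming $u\in L_\sigma$ does not help. The functions $u_R=\min\{x,R\}^\alpha$, $R\ge1$, lie in $L_\sigma$ and satisfy $[u_R]_\alpha\le1$. Each $\Delta_\lambda^\sigma u_R(1)$ is finite when $2\sigma<\alpha$, by (3) and the boundedness of $u_R$. But $W_tu_R(1)-u_R(1)$ increases to $W_tf(1)-f(1)$ as $R\to\infty$. If $\alpha-2\sigma\ge\lambda$, monotone convergence therefore gives $|\Delta_\lambda^\sigma u_R(1)|\to\infty$.
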